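\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assertion}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\ssr}{ssr}
\DeclareMathOperator{\sgr}{sgr}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Minimal fillings and shortest networks in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp dimension-free comparison between Euclidean shortest networks and one-dimensional minimal fillings. The Steiner subratio of infinite-dimensional Hilbert space equals $\sqrt{14}/6$. This number is also the limit of the subratios of $\R^n$ and the least subratio of a complete CAT(0) space. For the second ratio of the theory, the Steiner--Gromov ratio, we prove that its value on $\R^n$ exceeds $1/2$ by a quantity of exact order $n^{-5/2}$. We also show that $2\sqrt2$ is the best constant for extending Lipschitz maps from subsets of metric trees into Hilbert space or into complete CAT(0) spaces.

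Bibliography: 18 items.
\end{abstract}

\section*{Introduction}

A finite subset $M$ of a metric space $(X,\rho)$ has three natural connection costs. Two are classical: the length $\mst(M)$ of a minimal spanning tree, and the length $\smt(M)$ of a shortest network, which may branch anywhere in $X$. The third was introduced by Ivanov and Tuzhilin~\cite{IT}, following Gromov~\cite{Gr}. A \emph{filling} of $M$ is a connected graph with non-negative edge weights $\om$ whose vertex set contains $M$ and whose path metric satisfies $d_\om\ge\rho$ on $M$. The least total weight of a filling is denoted by $\mf(M)$. One has $\mf\le\smt\le\mst\le2\mf$. Taking infima over the finite subsets with at least two points, we obtain
$$
\sr(X)=\inf\frac{\smt(M)}{\mst(M)},\quad
\ssr(X)=\inf\frac{\mf(M)}{\smt(M)},\quad
\sgr(X)=\inf\frac{\mf(M)}{\mst(M)},
$$
the \emph{Steiner ratio}, the \emph{Steiner subratio} and the \emph{Steiner--Gromov ratio} of $X$.

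The Steiner ratio of Euclidean spaces has been studied since Gilbert and Pollak~\cite{GP}. Proofs of their conjecture $\sr(\R^2)=\sqrt3/2$ have recently appeared in preprints, see for instance~\cite{Bar}. Bardamov and Eriksson have reported proofs that $\sr(\R^n)$ tends to the Chung--Gilbert constant $\sqrt3/(4-\sqrt2)$ of~\cite{CG}. Fu~\cite{Fu} gives an account of this result and shows that the remainder has order $n^{-4/3}$. Our proofs do not depend on these preprints.

Much less is known about the other two ratios, whose calculation was proposed in~\cite{IT}. The subratio of the plane equals $\sqrt3/2$ on sets of at most four points~\cite{IT,St}, but the conjecture of~\cite{IT} that this value persists fails for five points~\cite{Ov}. Pakhomova~\cite{Pa} showed that both ratios take every value in $[1/2,1]$ on general metric spaces. Bednov and Borodin~\cite{BB} described the Banach spaces in which minimal fillings are realized by networks, and Burusheva~\cite{Bu} constructed a Banach space with subratio $1/2$. As far as we know, it was not even known whether the subratio of Hilbert space exceeds $1/2$.

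The paper is arranged as follows. In Section~\ref{sec:harm} we regard a filling as an electrical circuit and bound the energy of the associated network in a \emph{Hadamard space}, that is, a complete CAT(0) space. Section~\ref{sec:length} converts this into bounds on lengths. Section~\ref{sec:cantor} studies a family of finite Cantor sets in $\ell_2$. In Section~\ref{sec:sharp} the two sides meet, and we obtain the main result, Theorem~\ref{th:ssr}: for every Hadamard space $X$,
$$
\ssr(X)\ge\ssr(\ell_2)=\lim_{n\to\infty}\ssr(\R^n)=\frac{\sqrt{14}}6=0.6236\ldots
$$
Regular simplices, which are asymptotically extremal for the Steiner ratio, give only $0.746\ldots$ here.

Matou\v sek~\cite{Ma} proved that a Lipschitz map from a subset of a metric tree into a Banach space extends to the whole tree, the Lipschitz constant being multiplied by at most an absolute factor. Theorem~\ref{th:lip} states that for Hilbert and Hadamard targets the best factor is $2\sqrt2$.

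Section~\ref{sec:sgr} is independent of Sections~\ref{sec:harm}--\ref{sec:sharp}. There we prove, see Theorem~\ref{th:sgr}, that
$$
\sgr(\R^n)=\frac12+\Theta(n^{-5/2}).
$$
The exact values of the two ratios in a fixed dimension, in particular in the plane, are not determined here.

\section{Preliminaries}\label{sec:prelim}

By a \emph{rooted tree} we mean a finite tree $G$ with a root $o$ in which every vertex $v$ is either a \emph{leaf} or an \emph{interior} vertex with exactly two children $v_0$ and $v_1$. The root is interior and is drawn at the top. Sums $\sum_v$ run over the interior vertices unless stated otherwise. A \emph{network} of type $G$ in $X$ is a mapping $\Gamma$ of the vertices into $X$. The length of an edge $e=vw$ is $\rho(e)=\rho(\Gamma(v),\Gamma(w))$, and $\rho(\Gamma)=\sum_e\rho(e)$.

Every finite metric space $M$ with $|M|\ge2$ has a minimal filling which is a tree with vertices of degrees $1$ and $3$ only and with leaf set $M$, zero weights being allowed~\cite[Section~2]{IT}. Subdividing one edge makes it a rooted tree. Likewise, $\smt(M)$ is the infimum of the lengths of networks whose type is a rooted tree with leaf set $M$: one deletes superfluous edges and vertices and splits the remaining vertices by edges of length zero.

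We use three standard properties of a Hadamard space $X$.
\begin{description}
\item[(H1)] For points $y_i$ and weights $p_i\ge0$ with sum $1$ there is a \emph{barycenter} $b$ such that $\sum p_i\rho(y,y_i)^2\ge\rho(y,b)^2+\sum p_i\rho(b,y_i)^2$ for all $y$; see~\cite[Section~4]{Stu}.
\item[(H2)] The distance between two points moving along geodesics with constant speeds is a convex function of time~\cite[II.2]{BH}.
\item[(H3)] An ultrapower of $X$ is a CAT(0) space containing $X$ as a complete convex subset, and the nearest-point projection onto $X$ is $1$-Lipschitz~\cite[II.2, II.3]{BH}.
\end{description}
The letters $c$ and $C$ and the symbol $O$ refer to positive absolute constants, which may change from line to line.

\section{Harmonic Networks}\label{sec:harm}

Throughout this section and the next, $G$ is a rooted tree with positive weights $\om$ and leaf set $M$, the space $X$ is Hadamard, and $\varphi\colon M\to X$ satisfies $\rho(\varphi(x),\varphi(y))\le d_\om(x,y)$. All networks have type $G$ and agree with $\varphi$ on $M$.

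Give each edge a \emph{resistance} $R(e)>0$. The \emph{energy} of a network is $\sum_e\rho(e)^2/R(e)$. Going up from the leaves, we attach to each vertex $v$ three non-negative numbers $t(v)$, $h(v)$, $r(v)$ and a probability measure $\mu(v)$ on the leaves below it. At a leaf the numbers vanish and the measure is the unit mass. At an interior vertex $v$ put, for $i=0,1$,
$$
T_i=t(v_i)+R(vv_i),\quad H_i=h(v_i)+\om(vv_i),\quad r_i=r(v_i),\quad \mu_i=\mu(v_i),
$$
$$
T=T_0+T_1,\quad H=H_0+H_1,\quad p_0=T_1/T,\quad p_1=T_0/T,
$$
and define
\begin{equation}\label{eq:rec}
\begin{gathered}
t=p_0p_1T,\qquad h=p_0H_0+p_1H_1,\qquad \mu=p_0\mu_0+p_1\mu_1,\\
r^2=p_0^2r_0^2+p_1^2r_1^2+4p_0p_1H_0H_1.
\end{gathered}
\end{equation}
Here and below the argument $v$ is omitted when it is clear. Thus $t$ is the effective resistance of the subtree, $\mu$ is its harmonic measure, and $h$ is the $\mu$-mean of $d_\om(v,\cdot)$. Induction in~\eqref{eq:rec} gives
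\begin{equation}\label{eq:rh}
r^2\le2h^2,
\end{equation}
and telescoping gives
\begin{equation}\label{eq:tel}
\sum_eR(e)=t(o)+\sum_v(T-t),\qquad \om(G)=h(o)+\sum_v(H-h).
\end{equation}

\begin{ass}\label{ass:energy}
There is a network whose energy is at most
$$
\sum_v\frac{H^2-r_0^2-r_1^2}{T}.
$$
\end{ass}

\begin{proof}
Eliminate the interior vertices one at a time by the classical star--mesh transformation. A vertex joined to neighbors $y_i$ by conductances $c_i$ (inverse resistances) is deleted, and the conductance $c_ic_j/\sum_kc_k$ is added between $y_i$ and $y_j$. In the end we have conductances $c_{xy}\ge0$ between pairs of leaves.

Now restore the vertices in reverse order, placing each at the barycenter $b$ of its neighbors with weights proportional to $c_i$. Averaging (H1) over $y=y_j$ yields
$$
\sum_ic_i\rho(b,y_i)^2\le\sum_{i<j}\frac{c_ic_j}{\sum_kc_k}\,\rho(y_i,y_j)^2.
$$
So the resulting network has energy at most $\sum_{\{x,y\}}c_{xy}d_\om(x,y)^2$. We calculate this sum.

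On the real line the last inequality is an equality, and the barycenter is the best position. Hence the least energy of an extension of a function $f\colon M\to\R$ equals $\sum c_{xy}(f(x)-f(y))^2$. Put $\nu(v)=\mu_0-\mu_1$. By induction, using the series and parallel laws, the least energy of the subtree below an interior vertex $v$, with the value $y$ prescribed at $v$, equals
$$
\frac{\bigl(y-\int f\,d\mu(v)\bigr)^2}{t(v)}+\sum_w\frac{\bigl(\int f\,d\nu(w)\bigr)^2}{T(w)},
$$
where $w$ runs over the interior vertices of this subtree. Taking $v=o$ and minimizing in $y$, we obtain an identity of symmetric matrices:
$$
\sum_{\{x,y\}}c_{xy}(\delta_x-\delta_y)\otimes(\delta_x-\delta_y)=\sum_v\frac{\nu\otimes\nu}{T}.
$$
Pairing it with the matrix $-\frac12d_\om^2$ gives
$$
\sum_{\{x,y\}}c_{xy}d_\om(x,y)^2=\sum_v\frac{B-V_0-V_1}{T},
$$
where $B=\iint d_\om^2\,d\mu_0\,d\mu_1$, $V=\frac12\iint d_\om^2\,d\mu\,d\mu$ and $V_i=V(v_i)$.

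Let $s$ be the $\mu$-variance of $d_\om(v,\cdot)$, and $s_i=s(v_i)$. A path between the two branches passes through $v$, so $B=H^2+s_0+s_1$. Moreover,
$$
V=p_0^2V_0+p_1^2V_1+p_0p_1B,\qquad s=p_0s_0+p_1s_1+p_0p_1(H_0-H_1)^2.
$$
Subtracting, we see that $V-s$ obeys the same recursion as $r^2$. Both vanish at the leaves, so $V-s=r^2$, and $B-V_0-V_1=H^2-r_0^2-r_1^2$.
\end{proof}

\section{From Fillings to Networks}\label{sec:length}

\subsection{Total Length}

\begin{ass}\label{ass:total}
There is a network $\Gamma$ with $\rho(\Gamma)\le\dfrac6{\sqrt{14}}\,\om(G)$.
\end{ass}

\begin{proof}
Let $\kappa=\sqrt{8/7}$, so that $\frac32\kappa=6/\sqrt{14}$ and $1/\kappa=\frac78\kappa$. Going up from the leaves, choose the resistances
$$
R(vv_i)=\kappa\bigl(\om(vv_i)+\tfrac12h(v_i)\bigr).
$$
Then $t=\kappa h/2$ at every vertex. Indeed, if this holds at the children, then $T_i=\kappa H_i$, $p_0=H_1/H$ and $p_1=H_0/H$, and~\eqref{eq:rec} becomes
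\begin{equation}\label{eq:spec}
h=2p_0p_1H\le H/2,\qquad t=\kappa h/2,\qquad r^2=h^2+p_0^2r_0^2+p_1^2r_1^2.
\end{equation}
Take $\Gamma$ from Assertion~\ref{ass:energy}. Since $2\rho(e)\le R(e)+\rho(e)^2/R(e)$, formula~\eqref{eq:tel} gives
$$
\rho(\Gamma)\le\frac\kappa4h(o)+\sum_vL(v),\qquad
L=\kappa\Bigl(\frac{15}{16}H-\frac h4\Bigr)-\frac{r_0^2+r_1^2}{2\kappa H}.
$$
We claim that at each interior vertex
\begin{equation}\label{eq:local}
L\le\frac32\kappa(H-h)+\frac27(r-r_0-r_1).
\end{equation}
The vector $(1/\kappa,1/4,1/4)$ has unit length, so~\eqref{eq:spec} implies
$$
r\ge h/\kappa+(p_0r_0+p_1r_1)/4.
$$
Completing the squares in $r_i$ and using $p_0^2+p_1^2=1-h/H$, we have
$$
\sum_{i=0}^1\Bigl[\frac27\Bigl(1-\frac{p_i}4\Bigr)r_i-\frac{r_i^2}{2\kappa H}\Bigr]
\le\frac{2\kappa H}{49}\sum_{i=0}^1\Bigl(1-\frac{p_i}4\Bigr)^2=\kappa\,\frac{25H-h}{392}.
$$
Together these two estimates give
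\begin{align*}
L-\frac27(r-r_0-r_1)&\le\kappa\Bigl(\frac{15}{16}H-\frac h2+\frac{25H-h}{392}\Bigr)\\
&=\frac32\kappa(H-h)-\frac{391}{784}\kappa(H-2h).
\end{align*}
As $H\ge2h$, this proves~\eqref{eq:local}. Summing over $v$ and using~\eqref{eq:tel}, we get
$$
\rho(\Gamma)\le\frac32\kappa\,\om(G)-\frac54\kappa h(o)+\frac27r(o).
$$
By~\eqref{eq:rh}, the last two terms have a negative sum.
\end{proof}

\subsection{Lengths of Individual Edges}

The passage from energy inequalities to Lipschitz bounds by duality is standard; compare Ball~\cite{Ball}.

\begin{ass}\label{ass:edges}
For each $\e>0$ there is a network with $\rho(e)^2\le(8+\e)\om(e)^2$ for all edges $e$.
\end{ass}

\begin{proof}
First we show that, for arbitrary resistances, some network has energy at most $8\sum_e\om(e)^2/R(e)$. Let $\Phi(v)$ be the quantity
$$
8\sum\frac{\om(e)^2}{R(e)}-\sum\frac{H^2-r_0^2-r_1^2}T,
$$
where the sums run over the edges and the interior vertices of the subtree below $v$. In view of Assertion~\ref{ass:energy} and~\eqref{eq:rh}, it suffices to prove by induction that $\Phi\ge(4h^2-r^2)/t$ at interior vertices.

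For each child $v_i$ of $v$, with $e=vv_i$, we have
$$
\Phi(v_i)+\frac{8\om(e)^2}{R(e)}\ge\frac{4H_i^2-r_i^2}{T_i}.
$$
This is evident if $v_i$ is a leaf. Otherwise put $A=4h(v_i)^2-r_i^2\ge2h(v_i)^2$. By the induction hypothesis and the Cauchy--Schwarz inequality, the left side is at least
$$
\frac{\bigl(\sqrt A+\sqrt8\,\om(e)\bigr)^2}{T_i}\ge\frac{A+8h(v_i)\om(e)+4\om(e)^2}{T_i},
$$
which is the right side. Since $t/T_i=p_i$ and $t/T=p_0p_1$, it follows that
\begin{align*}
t\,\Phi(v)&\ge\sum_{i=0}^1p_i(4H_i^2-r_i^2)-p_0p_1(H^2-r_0^2-r_1^2)\\
&=4h^2-r^2+3p_0p_1(H_0-H_1)^2.
\end{align*}
This completes the induction.

Now let $K$ be the set of vectors $(k_e)$ for which some network satisfies $\rho(e)^2\le k_e\om(e)^2$ for all $e$. It is convex by (H2). If the Assertion fails, $K$ misses the open orthant $\{k_e<8+\e\text{ for all }e\}$. Hence there are $\lambda_e\ge0$ with sum $1$ such that $\sum\lambda_ek_e\ge8+\e$ on $K$. But the resistances $R(e)=\om(e)^2/(\lambda_e+\delta)$ give a point of $K$ with $\sum(\lambda_e+\delta)k_e\le8\sum(\lambda_e+\delta)$. For small $\delta>0$ this is a contradiction.
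\end{proof}

\section{Cantor Sets in Hilbert Space}\label{sec:cantor}

Fix $N\ge1$ and $0<\lambda<1$. Choose orthonormal vectors $e_u\in\ell_2$ indexed by the words $u$ of length $|u|<N$ in the alphabet $\{+1,-1\}$. Write $x|k$ for the prefix of length $k$ of a word $x$. Let $M(N,\lambda)$ consist of the $2^N$ points
\begin{equation}\label{eq:cantor}
P(x)=\sum_{k=0}^{N-1}\lambda^kx_{k+1}e_{x|k},\qquad x\in\{+1,-1\}^N.
\end{equation}
A self-similar tree in Hilbert space was used earlier, for an irrigation problem, by Marchese and Massaccesi~\cite{MM}.

If the longest common prefix of $x\ne y$ has length $k$, then
$$
\|P(x)-P(y)\|^2=4\lambda^{2k}+2\sum_{k<j<N}\lambda^{2j}\le D^2\lambda^{2k},\qquad D^2=\frac{4-2\lambda^2}{1-\lambda^2}.
$$
In the tree of words, put the words of length $k<N$ at height $D\lambda^k/2$ and the leaves at height $0$, and weight each edge by the difference of the heights of its ends. We obtain a filling of $M(N,\lambda)$, which we call \emph{standard}. Its $2^{k+1}$ edges between the levels $k$ and $k+1$ have the weight
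\begin{equation}\label{eq:weights}
\om_k=\tfrac12D(1-\lambda)\lambda^k\quad(k<N-1),\qquad \om_{N-1}=\tfrac12D\lambda^{N-1}.
\end{equation}

\subsection{Forces}

Let $G$ be any rooted tree whose leaves are mapped into a Hilbert space. Let $m_v$ be the position of $v$ if $v$ is a leaf, and at interior vertices put
$$
m_v=\tfrac12(m_{v_0}+m_{v_1}),\qquad \Delta_v=m_{v_0}-m_{v_1}.
$$
Given vectors $\xi_v$ at the interior vertices, define \emph{forces} by
$$
F_o=0,\qquad F_{v_0}=\tfrac12F_v+\xi_v,\qquad F_{v_1}=\tfrac12F_v-\xi_v.
$$
For a network $\Gamma$ of type $G$ with the given leaves, consider the sum $\sum_v\sum_i\ip{F_{v_i},\Gamma(v_i)-\Gamma(v)}$. Since $F_v=F_{v_0}+F_{v_1}$, it does not depend on the positions of the interior vertices. Evaluating it at the positions $m_v$, we obtain
\begin{equation}\label{eq:force}
\sum_v\ip{\xi_v,\Delta_v}\le\sum_v\sum_{i=0}^1\|F_{v_i}\|\,\rho(vv_i).
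\end{equation}
This is a form of Maxwell's formula, see~\cite{GP}. Balanced unit forces on a tree of arbitrary type are also the basis of Bardamov's method for the Steiner ratio, see~\cite[Section~7]{Fu}. We combine them with a determinant estimate.

\subsection{Networks of Arbitrary Type}

By the \emph{determinant} of a $j$-dimensional simplex we mean $j!$ times its volume.

\begin{lem}\label{lem:det}
Suppose that the leaves of a rooted tree are mapped onto the vertex set of a non-degenerate simplex in $\R^j$. Then some $j$ of the vectors $\Delta_v$ span a parallelepiped whose volume is the determinant of the simplex.
\end{lem}

\begin{proof}
Take a lowest vertex $v$ below which the mapping is not constant. The mapping is constant on each of its two branches, so $\Delta_v$ is an edge vector of the simplex. For $j=1$ we are done. For $j>1$, project orthogonally along $\Delta_v$. The simplex becomes a $(j-1)$-dimensional simplex, its determinant is divided by $\|\Delta_v\|$, and every $\Delta_w$ is replaced by its projection. Choose $j-1$ vectors by induction and add $\Delta_v$ to them.
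\end{proof}

\begin{ass}\label{ass:smt}
We have $\smt M(N,\lambda)\ge\sqrt3\sum_{k=0}^{N-1}(2\lambda)^k$.
\end{ass}

\begin{proof}
Let $\Gamma$ be a network whose type is an arbitrary rooted tree with leaf set $M(N,\lambda)$. It has $m=2^N-1$ interior vertices. List the words of length less than $N$ as $u_1,\dots,u_m$ in order of non-decreasing length, and put $s_j=2\lambda^{|u_j|}$. Consider the $m\times m$ matrix with entries
$$
B_{jv}=\ip{e_{u_j},\Delta_v}/s_j.
$$

The linear map $y\mapsto(\ip{e_{u_i},y}/s_i)_{i\le j}$ sends $M(N,\lambda)$ onto the vertex set of a simplex of determinant $1$ in $\R^j$. Indeed, in passing from $j-1$ to $j$, one vertex $a$ is replaced by the two vertices $(a,\pm\frac12)$, while the others receive the new coordinate $0$. By Lemma~\ref{lem:det}, the first $j$ rows of $B$ contain a $j\times j$ minor equal to $\pm1$. By the Cauchy--Binet formula their Gram determinant is at least $1$.

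Let $l_j$ be the distance from the $j$th row to the span of the preceding rows. We have shown that $l_1\cdots l_j\ge1$, and hence $l_1+\dots+l_j\ge j$, for every $j$. Since the numbers $s_j$ are positive and non-increasing, summation by parts gives $\sum s_jl_j\ge\sum s_j$.

Let $(Q_{jv})$ be the orthogonal matrix obtained from the rows of $B$ by the Gram--Schmidt process, and put
$$
\xi_v=\frac{\sqrt3}2\sum_jQ_{jv}e_{u_j}.
$$
These vectors are pairwise orthogonal and have length $\sqrt3/2$. The force $F_v$ is a combination of the vectors $\xi_w$ with $w$ strictly above $v$. Therefore $\|F_{v_i}\|^2=\frac14\|F_v\|^2+\frac34$, and all forces have norm at most $1$. Now~\eqref{eq:force} gives
$$
\rho(\Gamma)\ge\sum_v\ip{\xi_v,\Delta_v}=\frac{\sqrt3}2\sum_js_jl_j\ge\frac{\sqrt3}2\sum_js_j=\sqrt3\sum_{k=0}^{N-1}(2\lambda)^k,
$$
as required.
\end{proof}

\section{Sharp Constants}\label{sec:sharp}

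\subsection{Steiner Subratio}

\begin{thm}\label{th:ssr}
Every Hadamard space $X$ with more than one point satisfies $\ssr(X)\ge\sqrt{14}/6$, and $\ssr(\ell_2)=\sqrt{14}/6$. Moreover, for $n\ge2$,
$$
\frac{\sqrt{14}}6\le\ssr(\R^n)\le\frac{\sqrt{14}}6+C\,\frac{\log^2n}{n^2}.
$$
\end{thm}

\begin{proof}
Take a minimal filling of $M\subset X$ which is a rooted tree, add $\e>0$ to all its weights, and apply Assertion~\ref{ass:total}. Letting $\e\to0$, we get $\smt(M)\le(6/\sqrt{14})\mf(M)$.

For $\lambda=1/2$ we have $D=\sqrt{14/3}$, and by~\eqref{eq:weights} the standard filling has weight $(N+1)D/2$. By Assertion~\ref{ass:smt}, $\smt M(N,\frac12)\ge\sqrt3\,N$. Hence
$$
\frac{\mf M(N,\frac12)}{\smt M(N,\frac12)}\le\frac{N+1}N\cdot\frac{\sqrt{14}}6,
$$
and $\ssr(\ell_2)=\sqrt{14}/6$.

It remains to move these sets into $\R^n$, and we may assume $n$ large. Let $J$ be the largest integer with $2J\cdot2^J\le n$. Label a word $u$ by the residue of $|u|$ modulo $2J$ and by its last $J$ letters, padding short words on the left with $+1$. Assign distinct coordinate vectors of $\R^n$ to distinct labels, and replace each $e_u$ in~\eqref{eq:cantor} by the vector of its label.

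Let $x$ and $y$ have a longest common prefix of length $k$. The difference $P(x)-P(y)$ involves the words $x|(k+j)$ and $y|(k+j)$, $j\ge0$, with coefficients of modulus at most $2^{1-k-j}$. Two distinct words among them can have the same label only if their lengths differ by at least $2J$, or if both have length $k+j$ with $j>J$. So $\|P(x)-P(y)\|^2$ changes by $O(4^{-k-J})$. Thus all distances change by factors $1+O(4^{-J})$, uniformly in $N$.

The same is then true of $\mf$. It is also true of $\smt$, by Kirszbraun's theorem~\cite{Ki} that Lipschitz maps from subsets of a Hilbert space into a Hilbert space extend with the same constant. Let $N\to\infty$ and note that $2^J\ge cn/\log n$.
\end{proof}

\subsection{Lipschitz Extension from Trees}

By a \emph{metric tree} we mean a geodesic metric space in which any two points are joined by a unique arc.

\begin{thm}\label{th:lip}
Let $A$ be a non-empty subset of a metric tree $(Y,d)$, and let $X$ be a Hadamard space. Every $1$-Lipschitz map $\varphi\colon A\to X$ has a $2\sqrt2$-Lipschitz extension to $Y$. No smaller constant works, even for finite trees and $X=\ell_2$.
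\end{thm}

\begin{proof}
We may assume that $|A|\ge2$. Let $E\subset Y$ be a finite set containing two fixed points of $A$. The subtree spanned by $E\cap A$ is a $1$-Lipschitz retract of $Y$. It arises from a weighted rooted tree with leaf set $E\cap A$ by contracting the edges of weight zero. Increase all weights slightly, apply Assertion~\ref{ass:edges}, and map the edges to geodesics. For any $\e>0$ we obtain in this way a map $g\colon E\to X$ which agrees with $\varphi$ on $E\cap A$ and satisfies
$$
\rho(g(x),g(y))\le2\sqrt2\,d(x,y)+\e.
$$
Pass to the limit along an ultrafilter on the pairs $(E,\e)$ for which $E$ exhausts $Y$ and $\e\to0$. The limit is a $2\sqrt2$-Lipschitz extension with values in an ultrapower of $X$. Compose it with the projection from (H3).

Conversely, suppose that the map $P$ extends from the leaves of the standard filling of $M(N,\lambda)$ to the whole tree with Lipschitz constant $K$. Put $\beta=1/(2\lambda)$. On the tree of words we have $\Delta_u=2\lambda^{|u|}e_u$, and we take $\xi_u=\beta^{|u|+1}\sqrt{1-\lambda^2}\,e_u$. By induction $\|F_u\|\le\beta^{|u|}$. So~\eqref{eq:force} and~\eqref{eq:weights} give
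$$
2\beta N\sqrt{1-\lambda^2}\le K\sum_{k=0}^{N-1}(2\beta)^{k+1}\om_k=K\beta D\bigl((N-1)(1-\lambda)+1\bigr).
$$
A constant $K$ that works for all $N$ is therefore at least $2(1+\lambda)/\sqrt{4-2\lambda^2}$. This number tends to $2\sqrt2$ as $\lambda\to1$.
\end{proof}

\section{Steiner--Gromov Ratio}\label{sec:sgr}

\begin{thm}\label{th:sgr}
There are absolute constants $c,C>0$ such that, for all $n\ge1$,
$$
\frac12+cn^{-5/2}\le\sgr(\R^n)\le\frac12+Cn^{-5/2}.
$$
\end{thm}

The upper bound uses mutually unbiased bases. The lower bound uses the rank of Gram matrices together with clustering at all distance thresholds. Both tools also occur in Fu's work on the Steiner ratio~\cite{Fu}.

\subsection{Upper Bound}

We may assume $n$ large. Choose a prime $p$ with $n/13\le p\le n/6$. For $a,b\in\mathbb Z_p$ let
$$
g(a,b)=p^{-1/2}\bigl(e^{2\pi i(at^2+bt)/p}\bigr)_{t\in\mathbb Z_p}\in\mathbb C^p.
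$$
For fixed $a$ these vectors are orthonormal. For different $a$ their inner products have modulus $p^{-1/2}$, by the formula for the modulus of a Gauss sum. To a word $x\in\mathbb Z_p^N$, extended by $x_0=x_{N+1}=0$, assign the point
$$
\sum_{k=1}^{N+1}p^{-k}g(x_{k-1},x_k)\in(\mathbb C^p)^3\subset\R^n,
$$
where the $k$th term is placed in the copy of $\mathbb C^p$ numbered $k\bmod3$. If two words first differ at position $k$, the squared distance between their points is
$$
2p^{-2k}+2p^{-2k-2}\bigl(1+O(p^{-1/2})\bigr)+O(p^{-2k-3}).
$$
So the distance is $D_k(1+O(p^{-5/2}))$, where $D_k=p^{-k}\sqrt{2+2p^{-2}}$.

For the ultrametric with the distances $D_k$, a minimal spanning tree has length
$$
\sum_{k=1}^Np^{k-1}(p-1)D_k=N(p-1)D_1.
$$
The tree of words, with the words of length $k-1$ at height $D_k/2$ and the leaves at height $0$, is a filling of weight $\frac12\bigl(N(p-1)+1\bigr)D_1$. Letting $N\to\infty$, we obtain $\sgr(\R^n)\le\frac12+O(p^{-5/2})$.

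\subsection{Defects of a Filling}

Let $M\subset\R^n$ be finite, $|M|\ge2$, and let the rooted tree $(G,\om)$ be a minimal filling of $M$. Put
$$
W=\mf(M),\qquad \e=2W-\mst(M).
$$
Since $W\le\mst(M)$, also $\e\le\mst(M)$. We have to prove that $\e\ge cn^{-5/2}\mst(M)$.

For an interior vertex $v$, let $a_v\le b_v$ be the $d_\om$-distances from $v$ to the nearest leaves of its two branches. For a leaf put $a_v=0$. Let $\rho_v\le a_v+b_v$ be the least Euclidean distance between the leaves of one branch and those of the other. Define the \emph{defect}
$$
z_v=2b_v-\rho_v\ge b_v-a_v\ge0,\qquad Z=\sum_vz_v.
$$
Telescoping gives $W=a_o+\sum_vb_v$. Pairs realizing the numbers $\rho_v$ form a spanning tree of $M$, so $\mst(M)\le\sum_v\rho_v$. Therefore
\begin{equation}\label{eq:Z}
Z+2a_o\le\e,\qquad \sum_va_v\le W.
\end{equation}
Since $\om(vv_i)+a_{v_i}\le b_v\le a_v+z_v$, for each vertex $u$ below $v$ we have
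\begin{equation}\label{eq:down}
d_\om(v,u)+a_u\le a_v+\sum z_w,
\end{equation}
where $w$ runs over the path from $v$ to $u$, with $u$ excluded.

For leaves $x\ne y$, let $z(x,y)$ be the sum of the defects along the path joining them, and let $v$ be the top of this path. Applying~\eqref{eq:down} at $v$, and then at its two children, we obtain
\begin{equation}\label{eq:pair}
|d_\om(v,x)-d_\om(v,y)|\le z(x,y),\qquad 0\le d_\om(x,y)-\rho(x,y)\le z(x,y).
\end{equation}
The last inequality uses $a_v+b_v-z_v\le\rho_v\le\rho(x,y)$.

For a non-empty set $A\subset M$, let $S(A)$ and $\zeta(A)$ be the maxima of $d_\om(x,y)$ and $z(x,y)$ over pairs in $A$, both zero for a single point. Put
$$
\tau(A)=3n^{1/4}\sqrt{S(A)\zeta(A)}.
$$
Let $N_\sigma(A)$ be the number of components of the graph on $A$ in which points at Euclidean distance at most $\sigma$ are adjacent. By Kruskal's algorithm, $\mst(A)=\int_0^\infty(N_\sigma(A)-1)\,d\sigma$. The dimension enters only through the next lemma.

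\begin{lem}\label{lem:rank}
If $\sigma>\tau(A)$, then $N_\sigma(A)<4n$.
\end{lem}

\begin{proof}
Write $S=S(A)$ and $\zeta=\zeta(A)$. Suppose that $A$ contains $4n$ points from different components. Divide them into pairs $x_i,x_i'$ so that the connecting paths in $G$ have the least total number of edges. These paths have no common edges, and hence no common vertices, because all degrees are at most $3$. The vectors $y_i=x_i-x_i'$ are longer than $\sigma$, and
$$
2\ip{y_i,y_j}=\rho(x_i,x_j')^2+\rho(x_i',x_j)^2-\rho(x_i,x_j)^2-\rho(x_i',x_j')^2.
$$

Let $i\ne j$. By~\eqref{eq:pair}, replacing $\rho$ by $d_\om$ increases each square by at most $2S\zeta$, and so changes the right side by at most $4S\zeta$. Let the bridge between the two paths meet them at $u$ and $u'$. After the replacement the right side has modulus
$$
2\,|d_\om(u,x_i)-d_\om(u,x_i')|\cdot|d_\om(u',x_j)-d_\om(u',x_j')|.
$$
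The bridge cannot go downwards from both its ends, so at least one of $u$ and $u'$ is the top of its path. By~\eqref{eq:pair}, the corresponding factor is at most $\zeta$. The other is at most $S$. Thus $|\ip{y_i,y_j}|\le3S\zeta$.

The Gram matrix of the $2n$ unit vectors $y_i/\|y_i\|$ has trace $2n$ and rank at most $n$. Hence the squares of its entries sum to at least $4n$, and some off-diagonal entry has modulus at least $(2n)^{-1/2}$; this is the Welch bound~\cite{We}. It follows that $\sigma^2\le3\sqrt{2n}\,S\zeta\le\tau(A)^2$, a contradiction.
\end{proof}

Put $f(A)=\int_0^{\tau(A)}(N_\sigma(A)-1)\,d\sigma$. We have $N_\sigma(A)=1$ for $\sigma\ge S(A)$, and $N_\sigma$ is subadditive under unions. Lemma~\ref{lem:rank} therefore gives
\begin{gather}
f(A)\le\mst(A)\le f(A)+4nS(A),\label{eq:f1}\\
f(A)\le f(A')+f(A'')+8n\tau(A)\qquad\text{if }A=A'\sqcup A''.\label{eq:f2}
\end{gather}

\subsection{Lower Bound}

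We split $M$ into single points in such a way that the errors in~\eqref{eq:f2} have a small sum. Let $\Lambda(v)$ be the largest sum of defects along a path descending from $v$ to a leaf, with $\Lambda=0$ at the leaves. At each interior vertex $v$ keep the edge to a child with the larger value of $\Lambda$, and denote the other child by $v^*$. The kept edges divide the vertices of $G$ into descending paths, which we call \emph{spines}. Each spine ends at a leaf.

For an interior vertex $v$, let $M_v$ be the set of leaves of the subtree with top $v^*$, and put $w_v=z_v+\Lambda(v^*)$. For a leaf put $M_v=\{v\}$ and $w_v=0$. Since $\Lambda(v^*)$ is the total defect of the spine starting at $v^*$,
\begin{equation}\label{eq:w}
\sum_vw_v\le2Z.
\end{equation}
For an interval $I$ of a spine, let $a_I$ be the value of $a$ at its top, and put
$$
M_I=\bigcup_{v\in I}M_v,\qquad w(I)=\sum_{v\in I}w_v,\qquad \alpha(I)=\sum_{v\in I}a_v.
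$$
A path from the top of $I$ to a point of $M_I$ has total defect at most $w(I)$. Hence, by~\eqref{eq:down},
\begin{equation}\label{eq:I}
\zeta(M_I)\le2w(I),\qquad S(M_I)\le2a_I+2w(I).
\end{equation}

\begin{lem}\label{lem:spine}
For every interval $I$ of a spine,
$$
f(M_I)\le\sum_{v\in I}f(M_v)+Cn^{5/4}\Bigl(\sqrt{\alpha(I)w(I)}+w(I)\Bigr).
$$
\end{lem}

\begin{proof}
Call an interval \emph{regular} if it is a single vertex, or if $w(J)\le a_J$ for all its subintervals $J$.

Suppose first that $I$ is regular and has $m\ge2$ vertices, numbered $1,\dots,m$ from the top. By~\eqref{eq:down}, $a_l\le2a_i$ whenever $l\ge i$. Comparing $a_{k2^j}$ with the values $a_i$ for $(k-1)2^j<i\le k2^j$, we get
$$
\sum_{k\ge1}a_{k2^j}\le2^{1-j}\alpha(I)\qquad(j\ge0),
$$
where indices beyond $m$ are omitted. Split each tail $[2^j,m]$ into $[2^j,2^{j+1})$ and $[2^{j+1},m]$, starting with $j=0$, and halve the first parts repeatedly down to single vertices. Every interval $J$ that gets split is a tail $[2^j,m]$ or a block $[k2^j,(k+1)2^j)\cap[1,m]$ with $k\ge1$. By~\eqref{eq:I} and regularity, $\tau(M_J)\le Cn^{1/4}\sqrt{a_Jw(J)}$. For fixed $j$, the Cauchy--Schwarz inequality bounds the sum of $\sqrt{a_Jw(J)}$ over the tail and the blocks by $2\sqrt{2^{1-j}\alpha(I)w(I)}$. Summing over $j$ and applying~\eqref{eq:f2} proves the lemma for regular $I$.

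In general, divide $I$ from the top into consecutive regular intervals $I_1,\dots,I_k$, each as long as possible. We may assume $k\ge2$. Let $u$ be the top of $I_{i+1}$. The interval $I_i\cup\{u\}$ is not regular, so it contains a vertex $v$ with $a_v<w(I_i)+w_u$. By~\eqref{eq:down},
$$
a_u\le a_v+w(I_i)\le2w(I_i\cup I_{i+1}).
$$
Thus $\sum_{i\ge2}a_{I_i}\le4w(I)$. Put $I'=I\setminus I_1$. Joining the minimal spanning trees of consecutive sets $M_{I_i}$, and using~\eqref{eq:f1} and~\eqref{eq:I}, we obtain
$$
f(M_{I'})\le\sum_{i=2}^k\mst(M_{I_i})+\sum_{i=2}^{k-1}S(M_{I_i\cup I_{i+1}})\le\sum_{i=2}^kf(M_{I_i})+Cn\,w(I).
$$
Further, \eqref{eq:f2}, \eqref{eq:I} and the inequality $a_I\le\alpha(I)$ give
$$
f(M_I)\le f(M_{I_1})+f(M_{I'})+Cn^{5/4}\Bigl(\sqrt{\alpha(I)w(I)}+w(I)\Bigr).
$$
It remains to apply the regular case to each $I_i$ and to note that $\sum_i\sqrt{\alpha(I_i)w(I_i)}\le\sqrt{\alpha(I)w(I)}$.
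\end{proof}

Now sum the inequalities of Lemma~\ref{lem:spine} over all spines. For an interior vertex $v$, the set $M_v$ equals $M_I$, where $I$ is the spine starting at $v^*$. For a leaf, $f(M_v)=0$. So the sum telescopes, and by the Cauchy--Schwarz inequality, \eqref{eq:Z} and~\eqref{eq:w},
$$
f(M)\le Cn^{5/4}\bigl(\sqrt{W\e}+\e\bigr).
$$
Also $S(M)\le2a_o+2Z\le2\e$. Since $W$ and $\e$ do not exceed $\mst(M)$, inequality~\eqref{eq:f1} yields
$$
\mst(M)\le Cn^{5/4}\sqrt{\e\,\mst(M)}.
$$
Hence
$$
\frac{\mf(M)}{\mst(M)}=\frac12+\frac{\e}{2\mst(M)}\ge\frac12+cn^{-5/2},
$$
and Theorem~\ref{th:sgr} is proved.

\end{document}
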